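\documentclass[a4paper,USenglish,cleveref,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Rational Synthesis in Mean-Payoff Games with Two Followers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Solution concepts in game theory}
\keywords{Rational synthesis, mean-payoff games, Nash equilibria, subgame-perfect equilibria}

\newtheorem{problem}[theorem]{Problem}
\newcommand{\game}{\mathcal{G}}
\newcommand{\aux}{\mathcal{K}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
In non-cooperative rational synthesis, a leader commits to a strategy and must exceed a given payoff in every equilibrium that her followers form in response. For mean-payoff games on graphs, the case of one follower has been solved, and Brice asked whether the problem is decidable with several followers. We show that, with two followers, the answer depends on the notion of equilibrium. For subgame-perfect equilibria, the problem is undecidable, whether or not the leader is restricted to finite memory, and also in its achaotic variant. The finite-memory problem is $\Sigma^0_1$-complete, and two is the least number of followers for which it is undecidable. For Nash equilibria, in contrast, the finite-memory problem with two followers is decidable, and the supremum of the thresholds that the leader can ensure is a computable algebraic number. The undecidability proof adapts an idea recently developed for games with $\omega$-automatic preferences: a reduction in which the leader's strategy is a comb.
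\end{abstract}

\section{Introduction}

Games on finite graphs are a standard model for the synthesis of reactive systems. In the zero-sum version of the model, the only aim of the environment is to defeat the system. This is often too pessimistic, because the agents that make up an environment have goals of their own. \emph{Rational synthesis}~\cite{FKL10,KPV16} takes these goals into account. The system, called the \emph{leader}, commits to a strategy, and the other agents, called \emph{followers}, respond with an equilibrium. We study the \emph{non-cooperative} version, where the leader has no say in which equilibrium is played. The response is either a \emph{Nash equilibrium} (NE) or, if non-credible threats are to be excluded, a \emph{subgame-perfect equilibrium} (SPE).

For $\omega$-regular objectives, the problem is decidable under both notions~\cite{BRRB24,CFGR16,KPV16}. Much less is known for \emph{mean-payoff} objectives. Filiot, Gentilini, and Raskin~\cite{FGR20} solved the case of one follower. With several followers, a given finite-memory strategy can be verified~\cite{BRB23}, but this gives no way to decide whether a suitable strategy exists. Brice~\cite[Section~8.6, Open Problem~4]{Brice26} asks whether Nash and subgame-perfect rational synthesis are decidable in mean-payoff games, with and without a restriction of the leader to finite memory. His question also covers the \emph{achaotic} variants, in which the leader cannot win merely by leaving the followers without an equilibrium.

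Recently, Bruyère, Filiot, Grandmont, and Raskin~\cite{BFGR26} studied games whose preferences are $\omega$-automatic relations. Mean-payoff preferences are not of this kind~\cite{BCV22}, but one of their ideas carries over. It appears in their undecidability proof. There, a strategy of the leader is a comb, made of a spine and side branches, and profitable deviations between neighboring branches pass data along the spine. Their reduction uses a preference that is tailored to compare only neighbors. A mean-payoff follower compares all branches on a single scale, so a different way of keeping data apart is needed.

\subparagraph*{Contributions}
We first consider NEs. We attach to each vertex sets of threshold pairs, and we show that with two followers these sets are determined by finitely many real intervals. The intervals are characterized in the first-order theory of the reals (\cref{lem:key}). It follows that finite-memory Nash rational synthesis is \emph{decidable with two followers} (\cref{thm:nash}). To our knowledge, this is the first decidability result for the mean-payoff problem with more than one follower.

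We then turn to SPEs, and prove that rational synthesis is \emph{undecidable with two followers} (\cref{thm:spe}). This answers all four subgame-perfect cases of Brice's question: plain or achaotic, with or without finite memory. The proof shows that the set of SPE payoffs of two followers can store several real numbers, and that backward induction along a comb can update them. With finite memory and one follower the problem is decidable (\cref{cor:one}), so the finite-memory boundary is exact. We do not settle the Nash case for unrestricted strategies or for three or more followers.

\subparagraph*{Related work}
The existence of an equilibrium with payoffs in given intervals is $\mathsf{NP}$-complete in mean-payoff games, both for pure NEs~\cite{UW11a} and for SPEs~\cite{BRB22}. The corresponding verification problems are studied in~\cite{BRB23}, where the achaotic variant is introduced. For one follower and unrestricted strategies, the adversarial Stackelberg value is computable~\cite{FGR20}. These are the results closest to ours.

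Several tools below come from earlier work. The description of NE outcomes by zero-sum values is classical~\cite{BDS13,UW11a}. Our auxiliary game, which records the followers to whom a payoff has been promised, is a quantitative version of the Prover--Challenger game of~\cite{CFGR16}. We analyze it by means of cycle polytopes~\cite{CDEHR10}, multidimensional mean-payoff games~\cite{CDHR10,VCDHRR15}, and arguments in the style of Velner's study of finite-memory strategies~\cite{Velner14}. The gadgets of \cref{sec:spe} use the trigger strategies of the folk theorem. Encoding a counter $c$ by a payoff $2^{-c}$ is familiar from the work of Ummels and Wojtczak on stochastic games~\cite{UW11b}.

\section{Preliminaries}

In this section, we define mean-payoff games and the synthesis problems, and we recall a fact about cycles.

A \emph{game} $\game$ consists of a finite directed graph $(V,E)$ in which every vertex has a successor, an initial vertex $v_0$, a partition $(V_i)_{0\le i\le k}$ of $V$, and weights $w\colon E\to\mathbb{Q}^{k+1}$. Player~$i$ owns the vertices of $V_i$. Player~$0$ is the \emph{leader}, and players $1,\dots,k$ are the \emph{followers}. A \emph{play} is an infinite path from $v_0$, and a \emph{history} is a non-empty finite prefix of a play. The \emph{payoff} of player~$i$ on an infinite path $\pi$ is
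\[
\MP_i(\pi)=\liminf_{n\to\infty}\frac1n\sum_{m<n}w_i(\pi_m,\pi_{m+1}).
\]
It does not depend on any finite prefix of $\pi$. A \emph{sink} is a vertex whose only outgoing edge is a loop.

A \emph{strategy} of player~$i$ maps each history ending in $V_i$ to a successor of its last vertex. It is \emph{finite-memory} if it is computed by a deterministic Mealy machine, and \emph{memoryless} if it depends only on the last vertex. A profile of strategies, one per player, determines a play, called its \emph{outcome}.

Fix a strategy $\sigma_0$ of the leader and $\varepsilon\ge0$. A profile extending $\sigma_0$ is a \emph{$\sigma_0$-fixed $\varepsilon$-NE} if no follower can gain more than $\varepsilon$ by changing only his own strategy. It is a \emph{$\sigma_0$-fixed $\varepsilon$-SPE} if this holds in the subgame after every history consistent with $\sigma_0$. We omit $\varepsilon$ when it is $0$.

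\begin{problem}[Rational synthesis]\label{prob:rs}
Given a game and a threshold $t\in\mathbb{Q}$:
\begin{itemize}
\item the \emph{NE rational synthesis} problem asks whether there is a strategy $\sigma_0$ such that every $\sigma_0$-fixed NE has an outcome with $\MP_0>t$;
\item its \emph{achaotic} variant asks whether there are $\sigma_0$ and $\varepsilon\ge0$ such that $\sigma_0$-fixed $\varepsilon$-NEs exist and all have an outcome with $\MP_0>t$.
\end{itemize}
The two \emph{SPE rational synthesis} problems are defined likewise. In the \emph{finite-memory} version of each problem, $\sigma_0$ must be finite-memory. The followers are never restricted.
\end{problem}

An exact equilibrium is an $\varepsilon$-equilibrium for every $\varepsilon$. Hence a strategy that admits an exact equilibrium solves the achaotic problem if and only if it solves the plain one.

\begin{example}
Let $k=2$ and $t=0$, and denote each sink by the weight of its loop. Follower~$1$ either exits to $(0,1,0)$ or hands the play to follower~$2$. The latter either exits to $(1,0,1)$ or hands the play to the leader, who chooses between $(1,2,2)$ and $(1,3,0)$. If she commits to $(1,2,2)$, then the only SPE leads to that sink, so the instance is positive for SPEs. It is negative for NEs: whatever she does, the profile in which both followers exit is an NE and pays her~$0$.
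\lipicsEnd
\end{example}

Let $C$ be a finite strongly connected weighted graph with at least one edge. We write $Q(C)$ for the convex hull of the mean weight vectors of its simple cycles. The following is standard~\cite{CDEHR10}.

\begin{lemma}\label{lem:polytope}
Along an infinite path of $C$, all accumulation points of the average weight lie in $Q(C)$. Every point of $Q(C)$ is the limit of the average weight along some infinite path of $C$. The means of the closed walks of $C$ form a dense subset of $Q(C)$.
\end{lemma}

\section{Nash Equilibria}\label{sec:nash}

In this section, there are two followers and the leader uses finite memory. Whenever $i$ denotes a follower, $j=3-i$ denotes the other one. We fix the threshold $t$, which may be any real number in the arguments below, and an integer $N$ larger than the absolute value of every weight. For $z\in\RR^2$, we write $\MP(\pi)\ge z$ if $\MP_1(\pi)\ge z_1$ and $\MP_2(\pi)\ge z_2$.

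\subparagraph*{Models}
A \emph{model} is a finite graph whose nodes are labeled by vertices of $\game$, subject to two rules. A node labeled $v\in V_0$ has a single successor, which is labeled by a successor of $v$. A node labeled $v\notin V_0$ has exactly one successor labeled $u$ for each $(v,u)\in E$, and no other. Owners and weights are inherited from $\game$. The product of $\game$ with a Mealy machine for $\sigma_0$ is a model. Conversely, a model with a distinguished node labeled $v_0$ defines a finite-memory strategy $\sigma_0$. In both cases, the paths from the initial node represent the plays consistent with $\sigma_0$.

For a node $x$, let $\val_i(x)$ be the value of the zero-sum game on the model in which $i$ maximizes $\MP_i$ against $j$. Both sides have memoryless strategies that are optimal from every node~\cite{EM79}. The number $\val_i(x)$ is the maximum of the values of the successors of $x$ if $i$ owns $x$, and their minimum otherwise. If $i$ owns $x$, we write $x^*$ for the successor chosen by a fixed optimal memoryless strategy of~$i$.

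An infinite path $\pi$ of a model is \emph{stable} if $\MP_i(\pi)\ge\val_i(x)$ for each follower $i$ and each node $x$ of $\pi$ owned by $i$. It is \emph{bad} if it is stable and $\MP_0(\pi)\le t$. Suffixes of bad paths are bad. We recall the classical role of stable paths.

\begin{lemma}\label{lem:stable}
The NE outcomes from a node are the stable paths from that node, and there is at least one. A stable path $\pi$ satisfies $\MP_i(\pi)\ge\val_i(x)$ at all its nodes $x$, whoever owns them.
\end{lemma}

\begin{proof}
If $\MP_i(\pi)<\val_i(x)$ for a node $x$ of $\pi$, then $i$ gains by playing optimally from $x$, so $\pi$ is not an NE outcome. Conversely, let $\pi$ be stable. The followers follow $\pi$, and if $i$ leaves it along an edge $(x,y)$, then $j$ holds him to $\val_i(y)\le\val_i(x)\le\MP_i(\pi)$. This is an NE. Finally, the path on which both followers always move from $x$ to $x^*$ is stable.
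\end{proof}

In particular, the plain and achaotic problems coincide in this section.

\subparagraph*{Values}
We take as value of a vertex a set of thresholds, which resembles the set-valued values of~\cite{BFGR26}. A \emph{tag} is a set $F\subseteq\{1,2\}$.

\begin{definition}\label{def:value}
A node $x$ of a model \emph{witnesses} $(F,z)$, for a tag $F$ and $z\in\RR^2$, if
\begin{description}
\item[(V1)] $\val_i(x)>z_i$ for all $i\in F$, and
\item[(V2)] no bad path $\pi$ from $x$ satisfies $\MP(\pi)\ge z$.
\end{description}
The \emph{value} $\Val(v,F)$ is the set of all $z$ such that some node labeled $v$, in some model, witnesses $(F,z)$.
\end{definition}

Intuitively, a follower $i\in F$ has been promised more than $z_i$. A follower $i\notin F$ could have secured $z_i$ earlier, so paths that pay him less are harmless. Let $z^\bot=(-N,-N)$. By \cref{lem:stable}, the synthesis instance is positive if and only if $z^\bot\in\Val(v_0,\varnothing)$.

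The set $\Val(v,F)$ is closed under increasing $z_i$ when $i\notin F$. It is closed under decreasing $z_i$ when $i\in F$, because every bad path from a witness $x$ then has $\MP_i\ge\val_i(x)>z_i$ anyway.

The leader may make new promises any number of times along a play, so the values have no obvious finite description. To obtain one, we project away the promised amount. A \emph{choice} is a triple $(v,u,F)$ such that $v$ belongs to a follower $i$, $(v,u)\in E$, and $F\subseteq\{j\}$. Given a family $U$ of sets $U(v,F)\subseteq\RR^2$, let $\proj(U)(v,u,F)$ be the set of all $z_j\in\RR$ for which there is $z_i\in\RR$ such that
\[
z\in U(u,F\cup\{i\})\quad\text{and}\quad z\in U(u',F)\text{ for every successor }u'\ne u\text{ of }v.
\]
A \emph{summary} $H$ assigns to each choice an interval of $\RR$, possibly empty or unbounded. By the closure properties above, each set $\proj(\Val)(v,u,F)$ is closed downward if $j\in F$ and upward otherwise. Hence $H^*=\proj(\Val)$ is a summary.

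\begin{lemma}\label{lem:glue}
Let $(v,u,F)$ be a choice with $v\in V_i$, and let $z\in\RR^2$ satisfy $z_j\in H^*(v,u,F)$. Then $z\in\Val(v,F)$. Moreover, either $z\in\Val(v,F\cup\{i\})$, or $z\in\Val(u',F)$ for every successor $u'\ne u$ of $v$.
\end{lemma}

\begin{proof}
There is $z'$ with $z'_j=z_j$ such that $z'\in\Val(u,F\cup\{i\})$ and $z'\in\Val(u',F)$ for all successors $u'\neq u$. Take witnesses in disjoint models and make them the successors of a new node $x$ labeled $v$. Then $\val_i(x)>z'_i$, and $\val_j(x)>z_j$ if $j\in F$. A bad path from $x$ has $\MP_i>z'_i$. If it also had $\MP_j\ge z_j$, its suffix would contradict (V2) for one of the witnesses. So $x$ witnesses $(F,z)$, and it witnesses $(F\cup\{i\},z)$ if $z_i\le z'_i$. If $z_i>z'_i$, then $z\in\Val(u',F)$ for all $u'\ne u$, by upward closure in coordinate~$i$.
\end{proof}

\subparagraph*{An auxiliary game}
For a summary $H$ and $z\in\RR^2$, we define a zero-sum game $\aux(H,z)$ between \emph{Prover} and \emph{Challenger}. In this game, the thresholds $z$ never change. A choice $(v,u,F)$ with $v\in V_i$ is \emph{cleared} if $z_j\in H(v,u,F)$.

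The positions are the pairs $(v,F)$ and the triples $[v,u,F]$, where $F$ is a tag and $(v,u)\in E$. There are edges $(v,F)\to[v,u,F]\to(u,F)$, both of weight $w(v,u)$. Prover owns $(v,F)$ if the owner of $v$ is the leader or belongs to $F$. Challenger owns all other positions. Two further rules apply when $v$ belongs to a follower~$i$.
\begin{itemize}
\item If $i\notin F$ and some choice $(v,u,F)$ is cleared, then $(v,F)$ is a \emph{target}. The play stops there and Prover wins.
\item If $i\in F$ and $(v,u,F\setminus\{i\})$ is not cleared, then $[v,u,F]$ has an additional edge of weight $0$ to $(u',F\setminus\{i\})$ for each successor $u'\ne u$ of $v$.
\end{itemize}
Thus Prover designates the moves of the followers in $F$, and a follower who takes another move leaves the tag. Along an infinite play, the tag is eventually equal to some $F$. Prover wins such a play if
\begin{equation}\label{eq:win}
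\MP_i>z_i\text{ for all }i\in F,\quad\text{and}\quad\big(\MP_0>t\text{ or }\MP_i<z_i\text{ for some follower }i\notin F\big).
\end{equation}
To express the second half of this condition geometrically, let
\[
B_F(z)=\{x\in\RR^3\mid x_0\le t\text{ and }x_i\ge z_i\text{ for all followers }i\notin F\}.
\]
A strongly connected graph $C$ has an infinite path violating the second half of~\eqref{eq:win} if and only if $Q(C)$ meets $B_F(z)$. Indeed, given such a path, take an accumulation point of its averages along a subsequence that realizes $\MP_0$. Both directions then follow from \cref{lem:polytope}.

Let $\Win_H(v,F)$ be the set of all $z$ such that Prover has a finite-memory winning strategy in $\aux(H,z)$ from $(v,F)$. The \emph{graph} of a finite-memory strategy consists of the reachable pairs of a position and a memory state. A summary is described by finitely many real parameters, namely the endpoints of its intervals and bits giving their types. The next lemma is proved in \cref{app:definable}.

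\begin{restatable}{lemma}{lemdefinable}\label{lem:definable}
For all $v$ and $F$, one can compute a first-order formula over $(\RR,+,\times,<)$ that expresses $z\in\Win_H(v,F)$ in terms of $z$, $t$, and the parameters of $H$.
\end{restatable}

A summary $H$ is \emph{closed} if $\proj(\Win_H)\subseteq H$, choice by choice. The following is the main step of this section.

\begin{lemma}\label{lem:key}
We have $z^\bot\in\Val(v_0,\varnothing)$ if and only if $z^\bot\in\Win_H(v_0,\varnothing)$ for every closed summary~$H$.
\end{lemma}

\begin{proof}
We prove the two implications separately.

\subparagraph*{From right to left}
We show that $\Win_{H^*}\subseteq\Val$. This gives $\proj(\Win_{H^*})\subseteq\proj(\Val)=H^*$, so $H^*$ is closed, and the implication follows by taking $H=H^*$.

Let $z\in\Win_{H^*}(v,F)$. Take the graph of a finite-memory winning strategy and contract the intermediate positions. Each node now carries a vertex and a tag. This graph has the successors required of a model, except at two kinds of nodes, which we repair by \cref{lem:glue}.
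\begin{itemize}
\item A target with vertex $v'$ and tag $F'$ is replaced by a witness of $(F',z)$ labeled $v'$.
\item Consider a node with vertex $v'\in V_i$ and tag $F'\ni i$, at which Prover designates $u$ and $(v',u,F'\setminus\{i\})$ is cleared. If $z\in\Val(v',F')$, we replace the node by a witness of $(F',z)$ labeled $v'$. Otherwise we keep it, and for each successor $u'\ne u$ of $v'$ we add an edge to a witness of $(F'\setminus\{i\},z)$ labeled $u'$.
\end{itemize}
Each witness comes with a fresh copy of its own model. The remaining original nodes form the \emph{core}. An infinite path from the initial node that stays in the core is an outcome of the winning strategy. We check that the initial node witnesses $(F,z)$.

For (V1), let $i\in F$. Let follower $i$ take the designated edges in the core and play optimally outside it, and let $j$ play optimally against him. The resulting path either stays in the core with $i$ in the tag, or enters a witness whose tag contains $i$. In both cases $\MP_i>z_i$. As $j$ plays optimally, the value of the initial node is at least this payoff.

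For (V2), suppose that $\pi$ is a bad path with $\MP(\pi)\ge z$. It cannot stay in the core, by~\eqref{eq:win}. It cannot enter a witness either, by (V2) for that witness.

\subparagraph*{From left to right}
Let $H$ be closed, and fix a model with a node $x_0$ labeled $v_0$ from which there is no bad path. Let $A_i$ be the finite set made of $-N$ and all values $\val_i(y)$ in this model. For $a\in A_1\times A_2$, call a node $y$ \emph{$(F,a)$-safe} if $\val_i(y)\ge a_i$ for all $i\in F$ and no bad path $\pi$ from $y$ has $\MP(\pi)\ge a$.

Safety propagates as follows. Let $y$ be $(F,a)$-safe. If $y$ belongs to the leader, its successor is $(F,a)$-safe. If $y$ belongs to follower $i$, let $a'$ be obtained from $a$ by replacing $a_i$ with $\max(a_i,\val_i(y))$. Then:
\begin{enumerate}
\item every successor of $y$ is $(F\setminus\{i\},a')$-safe;
\item $y^*$ is $(F,a)$-safe;
\item if $\val_i(y)\ge a_i$, then $y^*$ is $(F\cup\{i\},a')$-safe.
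\end{enumerate}
The conditions on values hold because $\val_j$ does not decrease along an edge leaving $y$, and $\val_i(y^*)=\val_i(y)$. For the conditions on paths, note that a bad path $\pi$ from a successor extends to a bad path $y\pi$ as soon as $\MP_i(\pi)\ge\val_i(y)$. This inequality holds when $\MP(\pi)\ge a'$. By \cref{lem:stable}, it also holds for every bad path from $y^*$.

Each $Q(C)$ is compact and each $B_F(a)$ is closed. So there is $\varepsilon>0$ such that, for the finitely many strongly connected subgraphs $C$ of the model, tags $F$, and pairs $a\in A_1\times A_2$,
\begin{equation}\label{eq:margin}
Q(C)\cap B_F(a)=\varnothing\quad\Longrightarrow\quad Q(C)\cap B_F(a_1-\varepsilon,a_2-\varepsilon)=\varnothing.
\end{equation}
Define $z(a)$ by $z_i(a)=\max(a_i-\varepsilon,-N)$. We claim that \emph{if a node labeled $v$ is $(F,a)$-safe, then $z(a)\in\Win_H(v,F)$}. Since $x_0$ is $(\varnothing,z^\bot)$-safe and $z(z^\bot)=z^\bot$, the claim finishes the proof.

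We prove the claim by downward induction on $a$ in the finite product order. In $\aux(H,z(a))$, Prover keeps a node of the model in memory. She follows the model at the nodes of the leader, and designates $y^*$ at each node $y$ of a follower in the current tag. We show that the current node is always $(F',a)$-safe, where $F'$ is the current tag. This is clear after a node of the leader. Suppose that the current node $y$ belongs to follower $i$.
\begin{itemize}
\item If $\val_i(y)\le a_i$, then $a'=a$, and items 1 and 2 cover all possible moves.
\item If $\val_i(y)>a_i$, then $a'$ is strictly larger than $a$. Let $v'$ and $u$ be the labels of $y$ and $y^*$. By items 1 and 3 and the induction hypothesis, $z(a')$ belongs to $\Win_H(u,F'\cup\{i\})$ and to $\Win_H(u',F'\setminus\{i\})$ for all other successors $u'$ of $v'$. As $H$ is closed and $z_j(a')=z_j(a)$, the choice $(v',u,F'\setminus\{i\})$ is cleared. If $i\notin F'$, the position is a target. If $i\in F'$, the only possible next node is $y^*$, and item 2 applies.
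\end{itemize}

Now consider an infinite play of this strategy, with final tag $F'$. Let $C$ be the subgraph of the model formed by the edges taken infinitely often. All nodes of $C$ are $(F',a)$-safe. A node $y$ of $C$ owned by $i\in F'$ has $y^*$ as its only successor in $C$. A node $y$ of $C$ owned by a follower $i\notin F'$ has $\val_i(y)\le a_i$, since no target was reached.

Let $\rho$ be any infinite path of $C$. For $i\in F'$, it is consistent with the optimal strategy of $i$, so $\MP_i(\rho)\ge\val_i(y)\ge a_i$ for all its nodes $y$. In particular $\MP_i(\rho)>z_i(a)$, which gives the first half of~\eqref{eq:win}. If moreover $\MP_0(\rho)\le t$ and $\MP_i(\rho)\ge a_i$ for all followers $i\notin F'$, then $\rho$ is bad and $\MP(\rho)\ge a$, contradicting safety. Hence $Q(C)$ does not meet $B_{F'}(a)$. By~\eqref{eq:margin}, it does not meet $B_{F'}(z(a))$, which gives the second half of~\eqref{eq:win}.
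\end{proof}

\begin{theorem}\label{thm:nash}
For mean-payoff games with two followers, finite-memory NE rational synthesis is decidable, in its plain and achaotic variants. The supremum of the thresholds for which the answer is positive is a computable real algebraic number.
\end{theorem}

\begin{proof}
By \cref{lem:definable}, being a closed summary is a first-order property of $t$ and the parameters of $H$. By \cref{lem:key}, the set of thresholds $t$ with a positive answer is therefore defined by a computable first-order formula over $(\RR,+,\times,<)$. This set contains $-N$ and is bounded above by $N$. Both statements follow from Tarski's quantifier elimination~\cite{Tarski51}.
\end{proof}

\begin{corollary}\label{cor:one}
For mean-payoff games with one follower, finite-memory SPE rational synthesis is decidable, in its plain and achaotic variants.
\end{corollary}

\begin{proof}
Add a second follower who owns no vertex and has weight $0$ everywhere. In a model, the NE outcomes are then the paths that maximize $\MP_1$. Every suffix of such a path is optimal from its first node. Following the path, and playing optimally after any deviation, is thus an SPE. So SPEs exist and have the same outcomes as NEs, and \cref{thm:nash} applies.
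\end{proof}

\begin{remark}
The number of followers matters at one point: projecting away one threshold leaves a monotone subset of the \emph{line}, which has a finite description. With three followers, it would leave a monotone subset of the plane.
\lipicsEnd
\end{remark}

\section{Subgame-Perfect Equilibria}\label{sec:spe}

In this section, we show that the situation changes when the two followers play an SPE.

\begin{theorem}\label{thm:spe}
For mean-payoff games with two followers, SPE rational synthesis and its achaotic variant are undecidable, with or without the restriction to finite memory. The two finite-memory problems are $\Sigma^0_1$-complete.
\end{theorem}

As in~\cite{BFGR26}, a strategy of the leader will be a comb. She chooses the spine, which spells a candidate computation of a counter machine. The side branches are gadgets in which she makes no choice. The set of SPE payoffs is computed from the end of the spine up to its root, and this computation simulates the machine.

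It is convenient to give the followers \emph{costs}, which are the opposites of their weights and payoffs. The cost of a play is thus the limit superior of its average cost, and followers minimize it. All costs lie in $[0,M]$, where $M=25$. Given $\sigma_0$ and a history $h$ consistent with it, let $S(h)\subseteq\RR^2$ be the set of cost vectors of the outcomes of $\sigma_0$-fixed SPEs in the subgame after $h$.

\subparagraph*{Gates and gadgets}
A \emph{gate} of follower $i$ is a vertex of $i$ with two successors. For non-empty compact sets $S,P\subseteq\RR^2$, let $m_i(S)=\max\{x_i\mid x\in S\}$ and
\[
S\oplus_iP=\{x\in S\cup P\mid x_i\le\min(m_i(S),m_i(P))\}.
\]
This set is again non-empty and compact.

\begin{lemma}\label{lem:gate}
Let $h$ end in a gate of $i$ with successors $u$ and $u'$. If $S(hu)$ and $S(hu')$ are non-empty and compact, then $S(h)=S(hu)\oplus_iS(hu')$.
\end{lemma}

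\begin{proof}
An SPE after $h$ induces SPEs after $hu$ and $hu'$, with cost vectors $x$ and $x'$. If it moves to $u$, then $x_i\le x'_i$, so its cost vector $x$ belongs to the right-hand side. Conversely, take SPEs after $hu$ and $hu'$ whose cost vectors satisfy $x_i\le x'_i$. Combine them and let $i$ move to $u$. The other follower cannot change this move and cannot gain after $hu$. Follower $i$ pays at least $x_i$ after $hu$ and at least $x'_i$ after $hu'$. So $x\in S(h)$. The case of $u'$ is symmetric.
\end{proof}

A \emph{rising segment} is a segment $[p,q]\subseteq[0,M)^2$ with rational endpoints such that $p\le q$ componentwise. It may be a single point. For a finite non-empty union $P$ of rising segments, we define a gadget $\Gamma(P)$. Each segment $[p,q]$ has a \emph{component}, made of a hub owned by follower~$1$ and two vertices owned by follower~$2$. The hub is joined to the first of these vertices by two opposite edges of cost $p$, and to the second by two opposite edges of cost $q$. The entry vertex of the gadget belongs to follower~$2$ and has an edge to every hub. Finally, every vertex has an edge to a sink of cost $(M,M)$.

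\begin{lemma}\label{lem:gadget}
The set of SPE cost vectors of $\Gamma(P)$ is $P\cup\{(M,M)\}$.
\end{lemma}

\begin{proof}
Since $p\le q$, a play that stays in the component of $[p,q]$ has cost $p+s(q-p)$, where $s$ is the upper frequency of the edges of cost $q$. Every $s\in[0,1]$ occurs. It remains to show that every play $\pi$ of the gadget is an SPE outcome. Let the followers follow $\pi$, and move to the sink at every history that is not a prefix of $\pi$. The followers move alternately. So in any subgame, a follower who deviates either goes to the sink or is sent there by the other one. He then pays the largest possible cost $M$.
\end{proof}

Each gate below has one edge that continues along the spine and one \emph{side edge}. Let $S$ be the set of SPE cost vectors after the former. By \cref{lem:gate,lem:gadget}, we have two ways of transforming $S$.
\begin{itemize}
\item In a gate $\mathsf{cut}_i(p)$ of follower $i$, the side edge leads to a sink of cost $p$. If $p_i\le m_i(S)$, the new set is $\{x\in S\mid x_i\le p_i\}\cup\{p\}$.
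\item In a gate $\mathsf{read}_i(P)$ of follower $i$, the side edge leads to $\Gamma(P)$. If $m_i(S)<M$, the new set is $S\cup\{x\in P\mid x_i\le m_i(S)\}$.
\end{itemize}
We list consecutive gates in the order in which they act on sets. A play visits them in the \emph{opposite} order.

\subparagraph*{Registers}
A register holds an element of $D=[0,1]\cup\{2\}$, where $2$ signals an error. We store the contents $s=(s_1,\dots,s_4)\in D^4$ of four registers in separate bands of one axis:
\[
X(s)=\{0,4,9,14,19,24\}\ \cup\ \bigcup_{r=1}^4\{5r+d\mid d\in D,\ d\le s_r\}.
\]
For $X\subseteq\RR$, we write $X_{\le b}$ for $X\cap[0,b]$. Note that $\max X(s)_{\le5r+3}=5r+s_r$ for $1\le r\le4$.

An \emph{update} is a finite union $\Phi\subseteq[0,2]\times D$ of rising segments that contains a point with first coordinate $0$. It defines the function $f_\Phi\colon D\to D$ given by
\[
f_\Phi(d)=\max\{e\mid(d',e)\in\Phi\text{ for some }d'\le d\}.
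\]
Given updates $\Phi_1,\dots,\Phi_4$, a \emph{pass} from axis~$1$ to axis~$2$ is the following sequence of gates. For $r=4,3,2,1,0$ in this order, with $r'=5-r$, it contains
\begin{description}
\item[(a)] $\mathsf{cut}_1((5r+3,M))$,
\item[(b)] $\mathsf{cut}_2((0,5r'-1))$,
\end{description}
followed, when $r\ge1$, by
\begin{description}
\item[(c)] $\mathsf{read}_1(\{(5r+d,5r'+e)\mid(d,e)\in\Phi_r\})$,
\item[(d)] $\mathsf{read}_2(\{(0,5r'+e)\mid e\in D\})$.
\end{description}
Gate (a) uncovers register $r$, and gate (b) removes the point that (a) has added. Gates (c) and (d) copy the updated register to the other axis. A pass from axis~$2$ to axis~$1$ is obtained by exchanging the two followers and the two coordinates in this list.

\begin{lemma}\label{lem:pass}
A pass from axis~$1$ to axis~$2$ transforms $X(s)\times\{0\}$ into $\{0\}\times X(s')$, where $s'_{5-r}=f_{\Phi_r}(s_r)$ for $1\le r\le4$. The result is the same if $(M,M)$ is added to the initial set.
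\end{lemma}

\begin{proof}
Write $X=X(s)$ and $Y=X(s')$. We show that, just before the gates of index $r$, the current set $S$ satisfies $m_1(S)>5r+3$ and
\begin{equation}\label{eq:inv}
\{x\in S\mid x_1\le5r+3\}=(X_{\le5r+3}\times\{0\})\cup(\{0\}\times Y_{\le5r'-2}).
\end{equation}
This holds for $r=4$, because $24\in X$ and $Y_{\le3}=\{0\}$.

Assume that it holds for $r$. After (a), the set consists of the right-hand side of~\eqref{eq:inv} and the point $(5r+3,M)$. Gate (b) removes exactly this point and adds $(0,5r'-1)$. The set is now
\[
(X_{\le5r+3}\times\{0\})\cup(\{0\}\times Y_{\le5r'-1}).
\]
If $r=0$, this is $\{0\}\times Y$, as required.

If $r\ge1$, the largest first coordinate is $5r+s_r$. Gate (c) therefore adds the non-empty set
\[
T=\{(5r+d,5r'+e)\mid(d,e)\in\Phi_r,\ d\le s_r\}.
\]
The largest second coordinate becomes $5r'+f_{\Phi_r}(s_r)=5r'+s'_{r'}$. Gate (d) then adds the points $(0,5r'+e)$ with $e\in D$ and $e\le s'_{r'}$, so the part of the set on axis~$2$ becomes $\{0\}\times Y_{\le5r'+3}$. All points of $T$ have first coordinate at least $5r>5(r-1)+3$. Hence the invariant holds for $r-1$.
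\end{proof}

Let $\Id=[(0,0),(1,1)]\cup\{(2,2)\}$, so that $f_\Id$ is the identity. The \emph{block} of $(\Phi_1,\dots,\Phi_4)$ is the pass from axis~$1$ to axis~$2$ with these updates, followed by the pass back with four copies of $\Id$. Each pass reverses the order of the registers. By \cref{lem:pass} and its mirror image, the block transforms $X(s)\times\{0\}$ into $X(f_{\Phi_1}(s_1),\dots,f_{\Phi_4}(s_4))\times\{0\}$.

\begin{proof}[Proof of \cref{thm:spe}]
A \emph{two-counter machine} has finitely many states, two of which are $q_0\ne q_f$, and transitions $(q,\mathit{op},q')$. The operation $\mathit{op}$ increments a counter, decrements it, or tests it for zero. A \emph{candidate} is a finite sequence of consecutive transitions from $q_0$ to $q_f$. It is a \emph{run} if, starting with both counters at $0$, it never decrements a zero counter and never tests a positive one. The existence of a run is $\Sigma^0_1$-complete~\cite{Minsky67}.

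\subparagraph*{Encoding the counters}
We represent counter values $c_1,c_2$ by the register contents
\[
(2^{-c_1},\ 1-2^{-c_1},\ 2^{-c_2},\ 1-2^{-c_2}).
\]
The initial contents are $s^0=(1,0,1,0)$. A transition applies $\Id$ to the two registers of the counter that it does not mention. To the two registers of the other counter $c$, it applies the following updates.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
operation & register holding $2^{-c}$ & register holding $1-2^{-c}$\\\hline
increment & $[(0,0),(1,\frac12)]\cup\{(2,2)\}$ & $[(0,\frac12),(1,1)]\cup\{(2,2)\}$\\
decrement & $[(0,0),(\frac12,1)]\cup\{(1,2)\}$ & $\{(0,0)\}\cup[(\frac12,0),(1,1)]\cup\{(2,2)\}$\\
zero test & $\Id$ & $\{(0,0),(\frac12,2)\}$
\end{tabular}
\end{center}
A legal operation maps the encoding of the old counter values to that of the new ones. Decrementing a zero counter sets the register $2^{-c}=1$ to $2$. Testing a positive counter sets the register $1-2^{-c}\ge\frac12$ to $2$. Every update maps $2$ to $2$. Therefore a candidate is a run if and only if no register holds $2$ at its end.

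\subparagraph*{The game}
The states of the machine are vertices of the leader, each with a loop. The initial vertex is $q_f$. For each transition $(q,\mathit{op},q')$, the leader can move from $q'$ into a copy of the block of its updates, and this block leads to $q$. From $q_0$, she can also move into the \emph{final gadget} $\Gamma(X(s^0)\times\{0\})$. All edges outside the gadgets, other than the loops of the sinks, have weight $0$ for every player.

Call $(5r+2,0)$ and $(0,5r+2)$, for $1\le r\le4$, the \emph{error points}. They occur only as one-point components of the gadgets of gates (d). The leader has weight $0$ in these components, and weight $1$ in all other components and on all sinks. So a play that enters a gadget or a sink pays her $0$ if its cost vector is an error point, and $1$ otherwise. The threshold is $t=0$.

\subparagraph*{Correctness}
Let $\sigma_0$ be any strategy of the leader, and let the followers never take a side edge. There are two cases.

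Suppose that the resulting play never enters the final gadget. It then costs both followers $0$, which is the least possible cost, and the same holds from each of its prefixes. Avoiding all side edges, and playing an SPE inside each gadget, is thus a $\sigma_0$-fixed SPE. It pays the leader $0$.

Suppose instead that the play enters the final gadget. Read backward, the blocks that it crosses spell a candidate. Let $s$ be the register contents at the end of this candidate. We compute $S(h)$ from the final gadget back to the initial vertex. At a vertex of the leader the set does not change, since her move is fixed. \Cref{lem:gate,lem:gadget,lem:pass} give
\[
S(q_f)=X(s)\times\{0\}.
\]
This set is non-empty, and it contains an error point if and only if some $s_r$ equals $2$. So all $\sigma_0$-fixed SPEs pay the leader $1$ if the candidate is a run, and some SPE pays her $0$ otherwise.

In both cases an exact SPE exists, so the plain and achaotic problems agree on this game. If some strategy solves them, then the machine has a run. Conversely, if the machine has a run, the strategy that spells it backward and then enters the final gadget is a finite-memory solution. All four problems are therefore $\Sigma^0_1$-hard.

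Finally, it is decidable whether a given deterministic Mealy machine solves the plain or the achaotic problem~\cite{BRB23}. Enumerating Mealy machines shows that the finite-memory problems are in $\Sigma^0_1$.
\end{proof}

\begin{remark}
In these games, the best payoff that the leader can ensure is $1$ if the machine has a run and $0$ otherwise. Hence it cannot be approximated with an error less than $\frac12$, in contrast with \cref{thm:nash}. Moreover, no computable function of the size of the game bounds the memory that she needs, since such a bound would make the finite-memory problem decidable.
\lipicsEnd
\end{remark}

\section{Conclusion}

We have shown that two followers separate the two standard forms of rational synthesis in mean-payoff games. With a finite-memory leader, the problem is decidable for NEs (\cref{thm:nash}) and undecidable for SPEs (\cref{thm:spe}), while with one follower it is decidable for both (\cref{cor:one}). Undecidability extends to unrestricted strategies and to the achaotic variants, which settles the subgame-perfect half of Brice's question.

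The two proofs suggest a reason for the separation. In an NE, the threat that a subgame poses to a follower is a single number, his zero-sum value. In an SPE, a threat disappears when an earlier decision makes it non-credible, and this uncovers the next one. Two followers can use this effect to maintain a stack of real numbers on each axis.

Our positive result is limited to finite-memory strategies, strict thresholds, and two followers, and we have no matching lower bound on its complexity. For unrestricted strategies, one would have to solve condition~\eqref{eq:win} with infinite memory, and to handle plays along which promises increase forever.

\appendix

\section{Proof of \texorpdfstring{\cref{lem:definable}}{the Definability Lemma}}\label{app:definable}

We use the following known result. It combines the equivalence between finite-memory multidimensional mean-payoff games and energy games with unknown initial credit, the sufficiency of memoryless strategies for the second player in the latter, and their one-player case.

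\begin{theorem}[\cite{CDHR10,VCDHRR15}]\label{thm:multi}
Consider a finite two-player arena with weights in $\mathbb{Q}^d$, and a position $p$. The first player has a finite-memory strategy from $p$ ensuring a non-negative mean payoff in every dimension if and only if, for every memoryless strategy of the second player, the resulting graph has a closed walk that is reachable from $p$ and has non-negative total weight in every dimension.
\end{theorem}

\lemdefinable*

\begin{proof}
The arena of $\aux(H,z)$ depends only on which choices are cleared. Each statement $z_j\in H(v,u,F)$ is first-order in $z$ and the parameters of $H$. After a finite case distinction, we may thus fix the arena. It remains to define the set of all $(z,t)$ for which Prover wins with finite memory from a given position.

For a tag $F$ and $\lambda\in\RR^3_{\ge0}$, consider the open convex set
\[
O(F,\lambda)=\Big\{x\in\RR^3\ \Big|\ x_i>z_i\text{ for all }i\in F,\ \ \lambda_0(x_0-t)+\sum_{i\in\{1,2\}\setminus F}\lambda_i(z_i-x_i)>0\Big\}.
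\]

\subparagraph*{Strongly connected graphs}
Let $C$ be a strongly connected subgraph, with at least one edge, of the graph of a strategy. All its nodes have the same tag $F$. We show that all infinite paths of $C$ satisfy~\eqref{eq:win} if and only if $Q(C)\subseteq O(F,\lambda)$ for some $\lambda$.

By \cref{lem:polytope}, they all satisfy the first half of~\eqref{eq:win} if and only if $x_i>z_i$ for all $x\in Q(C)$ and $i\in F$. They all satisfy the second half if and only if $Q(C)$ is disjoint from $B_F(z)$. The first of these two sets is compact and convex, and the second is closed and convex. So they are disjoint if and only if some linear form is, everywhere on $Q(C)$, strictly larger than its supremum on $B_F(z)$. The linear forms bounded above on $B_F(z)$ are those of the shape $\lambda_0x_0-\sum_{i\in\{1,2\}\setminus F}\lambda_ix_i$ with $\lambda\ge0$. The supremum of such a form is $\lambda_0t-\sum_{i\in\{1,2\}\setminus F}\lambda_iz_i$. This proves the equivalence.

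\subparagraph*{Staying in an open convex set}
Let $O\subseteq\RR^3$ be open and convex. In a finite arena without dead ends, an \emph{$O$-strategy} from $p$ is a finite-memory strategy of Prover such that every closed walk of its graph has its mean in $O$. We show that an $O$-strategy from $p$ exists if and only if the following holds.
\begin{description}
\item[($*$)] For every memoryless strategy of Challenger, the resulting graph has a strongly connected component $C$ that is reachable from $p$, contains an edge, and satisfies $Q(C)\cap O\ne\varnothing$.
\end{description}
An $O$-strategy played against a memoryless strategy produces an ultimately periodic path, and the mean of its period lies in $O$. This gives ($*$).

Conversely, assume ($*$). Since $O$ is open, \cref{lem:polytope} gives, for each memoryless strategy of Challenger, a reachable closed walk with mean in $O$. The convex hull of these finitely many means is a rational polytope contained in $O$. Write it as $\{x\mid g_1(x)\ge0,\dots,g_d(x)\ge0\}$, with rational affine functions $g_l$. Apply \cref{thm:multi} to the weights $(g_1(w(e)),\dots,g_d(w(e)))$. Any closed walk in the graph of the resulting strategy can be repeated forever, so its mean lies in the polytope. The strategy is thus an $O$-strategy.

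For $O=O(F,\lambda)$, condition ($*$) is first-order in $z$, $t$, and $\lambda$. Indeed, there are finitely many memoryless strategies, and each $Q(C)$ is a computable rational polytope.

\subparagraph*{The winning region}
Let $W$ be initially the set of targets. We enlarge it by two rules.
\begin{description}
\item[(R1)] Add a position of Prover that has a successor in $W$, or a position of Challenger whose successors are all in $W$.
\item[(R2)] Add a non-empty set $Y$ of positions, disjoint from $W$ and with a common tag $F$, provided that: every position of $Y$ has a successor in $Y$; all successors of Challenger's positions in $Y$ lie in $W\cup Y$; and, for some $\lambda$, Prover has an $O(F,\lambda)$-strategy from every position of the arena induced by $Y$.
\end{description}
Prover wins with finite memory from every position added in this way. This is clear for (R1). For (R2), she follows the $O(F,\lambda)$-strategy and switches to a winning strategy if the play enters $W$. A play that stays in $Y$ eventually stays in a strongly connected subgraph $C$ of the graph of her strategy. By convexity $Q(C)\subseteq O(F,\lambda)$, so the play is winning.

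Conversely, suppose that neither rule can enlarge $W$, and that Prover has a finite-memory winning strategy from some $p\notin W$. In the graph of this strategy, keep only the nodes whose position is outside $W$. Each remaining node has a remaining successor, since otherwise (R1) would apply. Let $C$ be a bottom strongly connected component of the remaining graph. It contains an edge, and all its infinite paths satisfy~\eqref{eq:win}. Hence $Q(C)\subseteq O(F,\lambda)$ for some $\lambda$, where $F$ is the tag of $C$.

Let $Y$ be the set of positions that occur in $C$. Every position of $Y$ has a successor in $Y$. As $C$ is a bottom component, each move of Challenger from a node of $C$ either stays in $C$ or leads to a position of $W$. Thus $C$ provides an $O(F,\lambda)$-strategy from every position of the arena induced by $Y$. Rule (R2) applies to $Y$, a contradiction.

Consequently, Prover wins from $p$ with finite memory if and only if some sequence of applications of the rules produces a set containing $p$. There are finitely many strictly increasing sequences of sets of positions. By ($*$), the validity of each step is a computable first-order condition on $(z,t)$. The required formula is a finite disjunction of conjunctions of these conditions.
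\end{proof}

\end{document}
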